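\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\dd}{\mathbb D}
\newcommand{\rr}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bL}{C_{b,Lip}}
\newcommand{\vep}{\varepsilon}

\title[$W_1I$ implies $W_2I$]{Transportation-information inequalities for Markov processes: $W_1I$ implies $W_2I$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a symmetric diffusion process, we show that the transportation-information inequality $W_1I$ with constant $C$ and the Poincar\'e inequality with constant $C_P$ imply the quadratic inequality $W_2I$ with constant $C+C_P$. Neither coefficient can be lowered, and the sum cannot be replaced by the maximum. On a connected complete Riemannian manifold we deduce that $W_1I$ is equivalent to $W_2I$, so that $W_1I$ alone implies Talagrand's inequality $W_2H$. We also show that $W_pI$ implies $W_qH$ with a universal constant exactly when $q\le\min(p,2)$. As an application, a spectral gap on Lipschitz functions yields $W_2I$ with a dimension-free constant.
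\end{abstract}

\maketitle

\noindent{\bf keywords:} Wasserstein distance; Fisher information; transport-information inequality; Talagrand inequality; Poincar\'e inequality.

\section{Introduction}

Consider a Polish metric space $(\XX,d)$ carrying a Borel probability measure $\mu$, and a conservative $\mu$-symmetric Markov process on $\XX$ with semigroup $(P_t)$, generator $\LL$ and Dirichlet form $(\EE,\dd(\EE))$. Denote by $\bL$ the space of bounded Lipschitz functions and by $\|\cdot\|_2$ the norm of $L^2(\mu)$. The process is assumed to be a diffusion adapted to $d$, in the following sense.
\begin{itemize}
\item[(D1)] $\EE(f,g)=\int\Gamma(f,g)\,d\mu$, where the carr\'e du champ $\Gamma:\dd(\EE)\times\dd(\EE)\to L^1(\mu)$ satisfies the chain rule.
\item[(D2)] Every $g\in\bL$ belongs to $\dd(\EE)$, and $\Gamma(g,g)\le\|g\|_{Lip}^2$ a.e.
\end{itemize}
We abbreviate $\EE(f)=\EE(f,f)$ and $\Gamma(f)=\Gamma(f,f)$. The main example, called the \emph{Riemannian setting} below, is a connected complete Riemannian manifold with $\mu=e^{-V}dx$, where $V$ is locally bounded and $\EE$ is the closure of $\int|\nabla f|^2d\mu$ on $C_0^\infty(\XX)$.

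For $1\le p<\infty$, a probability measure $\nu\in\MM_1(\XX)$ may be compared with $\mu$ through three quantities.
\begin{description}
\item[(i)] {\bf The Wasserstein distance} $W_p(\nu,\mu)=\inf_\pi\big(\iint d^p\,d\pi\big)^{1/p}$, where $\pi$ runs over the couplings of $\nu$ and $\mu$.
\item[(ii)] {\bf The relative entropy} $H(\nu|\mu)=\int f\log f\,d\mu$ if $\nu=f\mu$, and $+\infty$ otherwise.
\item[(iii)] {\bf The Fisher information} $I(\nu|\mu)=\EE(\sqrt f)$ if $\nu=f\mu$ with $\sqrt f\in\dd(\EE)$, and $+\infty$ otherwise.
\end{description}
With the normalizations of \cite{GLWW}, the transport-entropy, transport-information and Poincar\'e inequalities read
\begin{align}
W_p(\nu,\mu)^2&\le 2C\,H(\nu|\mu), &&\forall\nu\in\MM_1(\XX),\tag{$W_pH(C)$}\\
W_p(\nu,\mu)^2&\le 4C^2 I(\nu|\mu), &&\forall\nu\in\MM_1(\XX),\tag{$W_pI(C)$}\\
\Var_\mu(f)&\le C\,\EE(f), &&\forall f\in\dd(\EE),\tag{$P(C)$}
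\end{align}
where $C>0$. The best constants are denoted by $c_{W_pH}$, $c_{W_pI}$ and $c_P$.

The inequalities $W_pI$ come from Guillin-L\'eonard-Wu-Yao \cite{GLWY}, who showed that $W_1I$ is equivalent to Gaussian deviation bounds for the time averages of Lipschitz observables. Guillin-L\'eonard-Wang-Wu then related them to the entropy.

\begin{thm}[{\cite[Theorems 2.1 and 2.4]{GLWW}}]\label{thm-GLWW}
In the Riemannian setting with $V\in C^1$, $W_pI(C)$ implies $W_pH(C)$ for $p=1$ and for $p=2$.
\end{thm}

Fontbona-Gozlan-Jabir \cite{FGJ} gave a variational proof of the case $p=2$. The inequality $W_2I$ has since been characterized in two ways. Building on Cattiaux-Guillin-Wu \cite{CGW}, Liu \cite{Liu17} proved that on a manifold it is equivalent to a Lyapunov condition
\begin{equation}\label{Lyap}
\LL W\le\big(-c\,d^2(x_0,\cdot)+b\big)W,
\end{equation}
with constants that involve the second moment of $\mu$; see also \cite{Liu20}. Lacker-Yeung \cite{LY} proved that $W_2I(C)$ holds if and only if all the products $\mu^{\otimes n}$, with the $\ell^2$ metric, satisfy $W_1I(C)$. To our knowledge, no implication from $W_1I$ for $\mu$ itself to a quadratic inequality was known.

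\begin{remarks}
The entropy inequalities do not suggest such an implication. $W_1H$ implies neither $W_2H$ nor the Poincar\'e inequality. Answering a question of Cattiaux-Guillin \cite{CG}, Gozlan \cite{Goz} showed that Gaussian concentration and the Poincar\'e inequality together do not imply $W_2H$, even on the line.
\end{remarks}

The paper answers four questions.
\begin{description}
\item[(i)] What must be added to $W_1I$ to obtain $W_2I$ with a dimension-free constant? In \S2 we show that the Poincar\'e inequality is enough:
$$c_{W_2I}\le c_{W_1I}+c_P .$$
\item[(ii)] What does $W_1I$ imply by itself? In \S3 we show that in the Riemannian setting it implies $W_2I$, and hence $W_2H$, without any curvature assumption. We also discuss the sharpness of the bound above.
\item[(iii)] For which exponents does Theorem \ref{thm-GLWW} hold? In \S4 we show that $W_pI(C)$ implies $W_qH(KC)$, with $K$ depending only on $p$ and $q$, if and only if $q\le\min(p,2)$.
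\item[(iv)] Do the known criteria for $W_1I$ give more? In \S5 we upgrade the conclusion of \cite[Theorem 3.1]{GLWW} from $W_1I$ to $W_2I$. We also give a dimension-free perturbation theorem for $W_2I$.
\end{description}

\section{$W_1I$ and the Poincar\'e inequality imply $W_2I$}

In this section only (D1) and (D2) are assumed.

\begin{thm}\label{main}
If $\mu$ satisfies $W_1I(C)$ and $P(C_P)$, then
$$W_2(\nu,\mu)^2\le4(C+C_P)^2I(\nu|\mu),\qquad\forall\nu\in\MM_1(\XX),$$
that is, $\mu$ satisfies $W_2I(C+C_P)$.
\end{thm}

We use two standard consequences of (D1) and (D2); see \cite[Chapter I]{BH}. First, if $u\in\bL$ and $f\in\dd(\EE)$, then $uf\in\dd(\EE)$ and the Leibniz rule holds. Second, $\Gamma(f)=\Gamma(g)$ a.e.\ on $\{f=g\}$. Extending $g$ from each set of a countable base without increasing its Lipschitz constant, we get from the second fact and (D2) that
\begin{equation}\label{loc}
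\Gamma(g)(x)\le\inf_{r>0}\big\|g|_{B(x,r)}\big\|_{Lip}^2\quad\text{for a.e.\ }x,\qquad g\in\bL.
\end{equation}

For $g\in\bL$ and $t>0$ let
$$Q_tg(x)=\inf_y\Big\{g(y)+\frac{d^2(x,y)}{2t}\Big\}.$$
These functions are bounded and Lipschitz, locally uniformly in $t$, and $tQ_tg=Q_1(tg)$. Kantorovich duality \cite{Vil} gives
\begin{equation}\label{dual}
\tfrac12W_2(\nu,\mu)^2=\sup\Big\{\int Q_1g\,d\nu;\ g\in\bL,\ \mu(g)\le0\Big\},
\end{equation}
and the supremum is unchanged if we require $\mu(g)<0$. Finally put
$$\sigma^2=\sup\{\Var_\mu(u);\ u\in\bL,\ \|u\|_{Lip}\le1\}.$$
By (D2), $P(C_P)$ implies $\sigma^2\le C_P$.

\subsection{$W_1I(C)\implies$ a Hardy inequality}
The first step turns a bound on $\int u\,d\nu$ into a bound on $\int u^2d\nu$. It uses the IMS localization formula of Schr\"odinger operator theory \cite{CFKS}, with a Gaussian partition of unity.

\begin{lem}\label{hardy}
Assume $W_1I(C)$. Then $\sigma^2\le C$. Moreover, for every $u\in\bL$ with $\|u\|_{Lip}\le1$ and $\mu(u)=0$,
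\begin{equation}\label{H}
\int u^2k^2\,d\mu\le4C^2\EE(k)+2C\|k\|_2^2,\qquad\forall k\in\dd(\EE).
\end{equation}
\end{lem}

\begin{proof}
Let $f\in\dd(\EE)$. Applying $W_1I(C)$ to $f^2\mu/\|f\|_2^2$ and using $\EE(|f|)\le\EE(f)$, we get
\begin{equation}\label{lin}
\Big|\int uf^2d\mu\Big|\le2C\|f\|_2\sqrt{\EE(f)}.
\end{equation}
Taking $f=1+\vep u$ and letting $\vep\to0$ gives $\mu(u^2)\le C$. Thus $\sigma^2\le C$.

By \eqref{lin}, for every $\lambda\in\rr$,
\begin{equation}\label{lin2}
\int\big(u^2-(u-\lambda)^2\big)f^2d\mu=\int(2\lambda u-\lambda^2)f^2d\mu\le4C^2\EE(f).
\end{equation}
Let $\chi>0$ be such that $\chi^2$ is the density of $\NN(0,C)$. Then
$$\int\chi^2dz=1,\quad\int z^2\chi^2dz=C,\quad\int\chi\chi'dz=0,\quad\int\chi'^2dz=\frac1{4C}.$$
Put $f_\lambda=k\,\chi(u-\lambda)$. With $\chi$ and $\chi'$ evaluated at $u-\lambda$,
$$\Gamma(f_\lambda)=\chi^2\Gamma(k)+2k\chi\chi'\,\Gamma(k,u)+k^2\chi'^2\,\Gamma(u).$$
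Hence $\int_\rr\EE(f_\lambda)\,d\lambda\le\EE(k)+\|k\|_2^2/(4C)$. Now apply \eqref{lin2} to $f_\lambda$ and integrate in $\lambda$. This gives
$$\int(u^2-C)k^2d\mu\le4C^2\EE(k)+C\|k\|_2^2,$$
which is \eqref{H}.
\end{proof}

\subsection{$W_1I(C)\implies$ a defective $W_2I$}
The next lemma allows us to use \eqref{H} in \eqref{dual} with no reference to a base point. This is what keeps the constants free of the dimension. The lemma involves only $d$ and $\mu$.

\begin{lem}\label{major}
Assume $\sigma<\infty$, and let $g\in\bL$ satisfy $\mu(g)\le0$. Then there is a nonnegative $u\in\bL$ such that
$$\|u\|_{Lip}\le1,\qquad 2Q_1g\le u^2,\qquad\mu(u)\le\frac{2\sigma}{\sqrt3}.$$
\end{lem}

\begin{proof}
If $Q_1g\le0$, take $u=0$. Otherwise let $(x_i)$ be a dense sequence in the open set $\{Q_1g>0\}$, and let $r_i=\sqrt{2Q_1g(x_i)}$. By the definition of $Q_1$,
\begin{equation}\label{balls}
2g(y)\ge r_i^2-d^2(x_i,y),\qquad\forall i,\ \forall y.
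\end{equation}
Set $u=\sup_i\,(r_i-d(x_i,\cdot))_+$. This function is $1$-Lipschitz and bounded by $m_0=\sqrt{2\|g\|_\infty}$. Since $u(x_i)\ge r_i$, continuity gives $u^2\ge2Q_1g$. It remains to bound $\mu(u)$. By monotone convergence we may assume that the supremum defining $u$ is over finitely many indices.

When $u(y)>0$, let $r(y)=r_i$, where $i$ is the first index attaining the supremum at $y$. On $\{u>0\}$ we have $u\le r$, and \eqref{balls} gives $2g\ge u(2r-u)>0$. Put $T=\mu(2g_-)$. Since $\mu(g)\le0$,
\begin{equation}\label{pos}
\int_{\{u>0\}}u(2r-u)\,d\mu\le\mu(2g_+)\le T.
\end{equation}
If $T=0$, then $u=0$ a.e. Assume from now on that $T>0$.

For $R>0$ let $A_R=\{u>0,\ r\le R\}$. We claim that
\begin{equation}\label{neg}
T\int_{A_R}u(2R-u)\,d\mu\le\sigma^2R^2.
\end{equation}
Consider the bounded $1$-Lipschitz function
$$a=\max\Big\{-m_0,\ \max_{i:\,r_i\le R}\big(r_i-d(x_i,\cdot)\big)\Big\}.$$
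On $A_R$ we have $a=u$. On $\{g<0\}$ put $\gamma=\sqrt{R^2+2g_-}-R$, so that $0<\gamma\le m_0$ and $\gamma(2R+\gamma)=2g_-$. On this set, \eqref{balls} shows that whenever $r_i\le R$,
$$r_i-d(x_i,\cdot)\le r_i-\sqrt{r_i^2+2g_-}\le-\gamma .$$
So $a\le-\gamma$ on $\{g<0\}$. The sets $A_R$ and $\{g<0\}$ are disjoint, and therefore
$$\sigma^2\ge\frac12\iint\big(a(y)-a(z)\big)^2d\mu(y)d\mu(z)\ge\int_{A_R}\int_{\{g<0\}}\big(u(y)+\gamma(z)\big)^2d\mu(z)d\mu(y).$$
The identity
$$R^2(u+\gamma)^2-u(2R-u)\,\gamma(2R+\gamma)=\big((R-u)\gamma-Ru\big)^2$$
bounds the last integrand from below by $R^{-2}u(y)(2R-u(y))\cdot2g_-(z)$. This proves \eqref{neg}.

Next, for every $L>0$ we have on $\{u>0\}$
$$L^2\le L(2r-u)+\int_0^L1_{\{r\le R\}}(2R-u)\,dR.$$
Indeed, because $u\le r$, the first term is at least $Lr$ and the second is at least $L(L-r)_+$. Multiply by $u$, integrate against $\mu$, and use \eqref{pos} and \eqref{neg}. We obtain
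$$\mu(u)\le\frac TL+\frac{\sigma^2L}{3T}.$$
The infimum over $L$ is $2\sigma/\sqrt3$.
\end{proof}

\begin{prop}\label{defect}
If $\mu$ satisfies $W_1I(C)$, then $\sigma^2\le C$ and
$$W_2(\nu,\mu)^2\le\Big(2C\sqrt{I(\nu|\mu)}+\frac{2\sigma}{\sqrt3}\Big)^2+2C,\qquad\forall\nu\in\MM_1(\XX).$$
\end{prop}

\begin{proof}
We may assume that $I=I(\nu|\mu)$ is finite. Let $g$ and $u$ be as in Lemma \ref{major}, and put $m=\mu(u)\in[0,2\sigma/\sqrt3]$. Applying \eqref{H} and \eqref{lin} to $u-m$,
\begin{align*}
2\int Q_1g\,d\nu&\le\int(u-m)^2d\nu+2m\int(u-m)\,d\nu+m^2\\
&\le4C^2I+2C+4mC\sqrt I+m^2 .
\end{align*}
The result follows from \eqref{dual}.
\end{proof}

\subsection{Removing the defect}
The following statement plays the role that Rothaus' lemma has for the log-Sobolev inequality. The idea of reducing $W_2I$ to centered functions is due to Liu \cite{Liu20}, whose comparison inequality gives the constant $\sqrt{2B+24C_P^2}$ below in the Riemannian setting. We need both coefficients equal to $1$. To get them we follow a ground state along the Hamilton-Jacobi semigroup, combining the method of Bobkov-Gentil-Ledoux \cite{BGL} with Agmon's identity \cite{Ag}.

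\begin{prop}\label{tight}
Assume $P(C_P)$, and assume that for some $B\ge0$
\begin{equation}\label{centered}
W_2(k^2\mu,\mu)^2\le4B\,\EE(k)\quad\text{for all }k\in\dd(\EE)\text{ with }\mu(k)=0,\ \mu(k^2)=1.
\end{equation}
Then $\mu$ satisfies $W_2I\big(\sqrt{B+C_P^2}\big)$.
\end{prop}

\begin{proof}
Fix $D>\sqrt{B+C_P^2}$ and put $\theta=B/D^2<1$. Fix $g\in\bL$ with $\mu(g)<0$. For $0<t\le1$ define
$$U_t=\frac{t\,Q_tg}{2D^2}=\frac{Q_1(tg)}{2D^2},\qquad F(t)=\sup\Big\{\int U_th^2d\mu-\EE(h);\ h\in\dd(\EE),\ \mu(h)=1\Big\}.$$
It is enough to prove that $F(1)<0$. Indeed, by homogeneity this gives $\int Q_1g\,d\nu\le2D^2I(\nu|\mu)$ for every $\nu$, and then $W_2I(D)$ follows from \eqref{dual}.

\smallskip
\emph{Step 1: the maximizer.} By $P(C_P)$, the space $\dd_0=\{k\in\dd(\EE);\ \mu(k)=0\}$ is a Hilbert space for the inner product $\EE$. By \eqref{dual} and \eqref{centered},
\begin{equation}\label{coer}
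\int U_tk^2d\mu\le\theta\,\EE(k),\qquad\forall k\in\dd_0 .
\end{equation}
So the form $\EE(k)-\int U_tk^2d\mu$ is bounded and coercive on $\dd_0$. The supremum $F(t)$ is therefore attained at a unique $h_t=1+k_t$, and
\begin{equation}\label{EL}
\EE(h_t,k)=\int U_th_tk\,d\mu,\qquad\forall k\in\dd_0.
\end{equation}
The choice $k=k_t$ has two consequences. The first is $F(t)=\int U_th_t\,d\mu$. The second is $(1-\theta)\EE(k_t)\le\int U_tk_t\,d\mu$, whence $\|k_t\|_2\le C_P\|U_t\|_\infty/(1-\theta)$.

Now $\|U_t\|_\infty\le t\|g\|_\infty/(2D^2)$ and $U_t\le tg/(2D^2)$. Hence
$$F(t)\le\frac{t\,\mu(g)}{2D^2}+O(t^2),$$
which is negative for small $t$. Moreover $F$ is continuous, because $t\mapsto U_t$ is Lipschitz in the uniform norm and $\|h_t\|_2$ is bounded.

Suppose, for a contradiction, that $F(1)\ge0$. Let $t$ be the first zero of $F$, and write $U=U_t$, $h=h_t$, $w=Uh$. Then $\mu(w)=F(t)=0$, so \eqref{EL} holds for constants too:
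\begin{equation}\label{GS}
\EE(h,f)=\int wf\,d\mu,\qquad\forall f\in\dd(\EE).
\end{equation}

\smallskip
\emph{Step 2: an upper bound for $\EE(h)$.} By \eqref{GS} and $P(C_P)$,
$$\EE(h)=\int w(h-1)\,d\mu\le\|w\|_2\sqrt{C_P\EE(h)}.$$
Since $w\in\dd_0$, it follows that $\EE(h)\le C_P\|w\|_2^2\le C_P^2\EE(w)$. The Leibniz rule gives $\Gamma(Uh)=h^2\Gamma(U)+\Gamma(h,U^2h)$. Using \eqref{GS} with $f=U^2h$, and then \eqref{coer} with $k=w$, we get
$$\EE(w)=\int\Gamma(U)h^2d\mu+\int Uw^2d\mu\le\int\Gamma(U)h^2d\mu+\theta\,\EE(w).$$
Therefore
\begin{equation}\label{up}
\EE(h)\le\frac{C_P^2}{1-\theta}\int\Gamma(U)h^2d\mu .
\end{equation}

\smallskip
\emph{Step 3: a lower bound for $\EE(h)$.} Let $0<s<t$ and $\Delta=Q_sg-Q_tg\ge0$. We first check that
\begin{equation}\label{HJ}
\Gamma(Q_sg)\le\frac{2t}{s(t-s)}\,\Delta\quad\text{a.e.}
\end{equation}
Let $y$ attain the infimum defining $Q_sg(x)$ up to $\vep$. Using $y$ as a competitor for $Q_tg(x)$ gives $d^2(x,y)\le\frac{2st}{t-s}(\Delta(x)+\vep)$. Using it as a competitor for $Q_sg(x')$ and letting $\vep\to0$ gives
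$$Q_sg(x')-Q_sg(x)\le\frac{d(x,x')}{s}\Big(\sqrt{\frac{2st}{t-s}\Delta(x)}+\frac{d(x,x')}2\Big).$$
As $\Delta$ is continuous, \eqref{HJ} follows from \eqref{loc}.

Since $F(s)<0=F(t)$, we have $\int U_sh^2d\mu\le\EE(h)=\int U_th^2d\mu$. Hence
$$\int\Delta\,h^2d\mu\le2D^2\Big(\frac1s-\frac1t\Big)\EE(h).$$
Together with \eqref{HJ}, this yields $\int\Gamma(U_s)h^2d\mu\le\EE(h)/D^2$.

As $s\uparrow t$, $U_s\to U$ uniformly and $\EE(U_s)$ stays bounded, so $U_s\to U$ weakly in $\dd(\EE)$. For each $n$, the functional $f\mapsto\int\Gamma(f)\min(h^2,n)\,d\mu$ is convex and continuous on $\dd(\EE)$, and so it is weakly lower semicontinuous. Letting $s\uparrow t$ and then $n\to\infty$, we obtain
\begin{equation}\label{low}
\int\Gamma(U)h^2d\mu\le\frac{\EE(h)}{D^2}.
\end{equation}

By \eqref{up} and \eqref{low}, $\EE(h)\le\frac{C_P^2}{D^2-B}\EE(h)$. The factor is less than $1$, so $\EE(h)=0$ and $h=1$. But then $0=F(t)=\mu(U_t)\le t\mu(g)/(2D^2)<0$, a contradiction.
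\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\in\dd(\EE)$ satisfy $\mu(k)=0$ and $\mu(k^2)=1$, and put $E=\EE(k)$. Then $I(k^2\mu|\mu)\le E$ and $1\le C_PE$. From $\sigma^2\le\min(C,C_P)$ we get
$$\sigma\sqrt E\le C_PE,\qquad\sigma^2\le C\le CC_PE.$$
Proposition \ref{defect} now gives
\begin{align*}
W_2(k^2\mu,\mu)^2&\le4C^2E+\frac8{\sqrt3}C\sigma\sqrt E+\frac43\sigma^2+2C\\
&\le\Big(4C^2+\Big(\frac8{\sqrt3}+\frac{10}3\Big)CC_P\Big)E .
\end{align*}
Since $8/\sqrt3<14/3$, \eqref{centered} holds with $B=C^2+2CC_P$. For this value, $B+C_P^2=(C+C_P)^2$, and Proposition \ref{tight} concludes the proof.
\end{proof}

\begin{remarks}
$W_2I$ tensorizes with the same constant \cite[Corollary 2.13]{GLWY}. So under the hypotheses of Theorem \ref{main}, all the products $\mu^{\otimes n}$, with the $\ell^2$ metric, satisfy $W_1I(C+C_P)$. In other words, the dimension-free condition of Lacker-Yeung \cite{LY} needs to be checked only for $n=1$, provided there is a spectral gap.
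\end{remarks}

\section{$W_1I$ implies $W_2I$ and $W_2H$ on a Riemannian manifold}

We now work in the Riemannian setting, where the Poincar\'e inequality need not be assumed.

\begin{thm}\label{manifold}
The inequalities $W_pI$, $1\le p\le2$, are all equivalent, and each of them implies $W_2H$. More precisely, if $c_{W_1I}<\infty$, then $c_P<\infty$ and
\begin{equation}\label{two}
\max\big(c_{W_1I},\,c_P\big)\le c_{W_2I}\le c_{W_1I}+c_P,\qquad c_{W_2H}\le c_{W_1I}+c_P .
\end{equation}
\end{thm}

\begin{proof}
Assume $W_1I(C)$. Fix $x_0$ and let $u_n=\min(d(x_0,\cdot),n)$. By Lemma \ref{hardy}, $\Var_\mu(u_n)\le C$. Since $u_n\le1$ on a ball of positive measure, the means $\mu(u_n)$ are bounded. Apply \eqref{H} to $u_n-\mu(u_n)$ and let $n\to\infty$. We get a constant $K$ such that
\begin{equation}\label{conf}
\int d^2(x_0,\cdot)\,k^2d\mu\le K\big(\EE(k)+\|k\|_2^2\big),\qquad\forall k\in\dd(\EE).
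\end{equation}
So for $k$ in the unit ball of $\dd(\EE)$, the integral of $k^2$ outside $B(x_0,R)$ is at most $K/R^2$. Closed balls are compact and $V$ is bounded on them. By Rellich's theorem, the embedding of $\dd(\EE)$ in $L^2(\mu)$ is therefore compact, and $\LL$ has discrete spectrum. Its kernel consists of the constants, because $\XX$ is connected. Hence $c_P<\infty$.

Theorem \ref{main} gives $c_{W_2I}\le c_{W_1I}+c_P$. For $1\le p\le2$ we have $W_1\le W_p\le W_2$, so $c_{W_1I}\le c_{W_pI}\le c_{W_2I}$. Finally $c_P\le c_{W_2H}\le c_{W_2I}$, by \cite{OV} and Theorem \ref{thm-GLWW}. These last two inequalities are reproved in \S4 for locally bounded $V$.
\end{proof}

In view of \eqref{two}, one would like to have $c_{W_2I}=\max(c_{W_1I},c_P)$. This is false, even for log-concave measures on the line.

\begin{example}\label{line}
For $r\ge1$ let $\mu$ have density $\rho=e^{-V}$ on $\rr$, where
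$$V'(x)=\operatorname{sgn}(x)\max(|x|,r).$$
We show that
\begin{equation}\label{exline}
c_{W_1I}=1,\qquad c_P\le\frac4{r^2},\qquad\liminf_{r\to\infty}r^2\,(c_{W_2I}-1)\ge1 .
\end{equation}

Let $g$ be $1$-Lipschitz with $\mu(g)=0$, and put $\Phi(x)=\int_x^\infty g\,d\mu$. The functions $z\pm g(z)$ are nondecreasing and have mean zero. Hence
$$|\Phi(x)|\le\int_x^\infty z\,d\mu(z)=\int_{|x|}^\infty z\,d\mu(z)\le\int_{|x|}^\infty V'd\mu=\rho(x).$$
For $h\in C_0^\infty$ it follows that $\int gh^2d\mu=2\int\Phi hh'dx\le2\|h\|_2\|h'\|_2$. So $c_{W_1I}\le1$.

If $f$ is smooth and bounded with $f(0)=0$, integration by parts on each half-line gives $r\int f^2d\mu\le\int f^2|V'|\,d\mu\le2\|f\|_2\|f'\|_2$. So $c_P\le4/r^2$.

Now take $\nu=\NN(a,s^2)$ with $s$ fixed and $a\ge r+\sqrt r$. As $a\to\infty$, the interval $[-r,r]$ contributes $o(1)$ to the Fisher information, and
$$4I(\nu|\mu)=\int\Big(V'(x)-\frac{x-a}{s^2}\Big)^2d\nu=a^2+\Big(s-\frac1s\Big)^2+o(1).$$
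Since $W_1(\nu,\mu)\ge a$, we get $c_{W_1I}\ge1$. Next choose $a=r+\sqrt r$ and let $r\to\infty$. The standard deviation $s_\mu$ of $\mu$ is at most $2/r$, so
$$W_2(\nu,\mu)^2\ge a^2+(s-s_\mu)^2=a^2+s^2+o(1).$$
Thus $c_{W_2I}^2\ge1+(2-s^{-2}+o(1))/r^2$. Letting $s\to\infty$ gives the last claim in \eqref{exline}.
\end{example}

\begin{remarks}
(a) Suppose that $c_{W_2I}\le\alpha\,c_{W_1I}+\beta\,c_P$ holds throughout the Riemannian setting. Example \ref{line} forces $\alpha\ge1$. The example of \S\ref{sec-neg}, with $p=1$ and $q=2$, has $c_{W_1I}/c_P\to0$ and forces $\beta\ge1$. So both coefficients in Theorem \ref{main} are optimal.

(b) By \eqref{two} and \eqref{exline}, the best universal $c$ in
$$c_{W_2I}\le\max(c_{W_1I},c_P)+c\,\min(c_{W_1I},c_P)$$
lies in $[1/4,1]$. We have not determined its value.

(c) The conclusion $W_2H$ cannot be improved to $W_qH$ with $q>2$. The standard Gaussian measure $\mu$ satisfies $W_2I(1)$. If $\nu$ is $\mu$ conditioned on $(-\infty,r]$, $r\ge0$, then $H(\nu|\mu)\le2\mu(r,\infty)$ and $W_q(\nu,\mu)^q\ge\mu(r+1,\infty)$. So $W_q^2/H\to\infty$ as $r\to\infty$.

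(d) Inequality \eqref{conf} is the integrated form of \eqref{Lyap}. Once Lemma \ref{hardy} is known, the qualitative part of Theorem \ref{manifold} can therefore also be deduced from \cite{Liu17,Liu20}, but \eqref{two} cannot. Conversely, for $V\in C^1$ the Lyapunov condition of \cite{Liu17} is now seen to characterize $W_1I$.

(e) If $V\in C^2$ and $\mathrm{Ric}+\mathrm{Hess}_V$ is bounded below, then $W_2I$ is equivalent to the log-Sobolev inequality \cite[Proposition 2.9]{GLWY}. By Theorem \ref{manifold}, so is $W_1I$.
\end{remarks}

\section{$W_pI$ implies $W_qH$: the exact range of exponents}

We stay in the Riemannian setting, and write $q'$ for the exponent conjugate to $q$.

\begin{thm}\label{range}
Let $1\le p,q<\infty$.
\begin{description}
\item[(a)] If $q\le\min(p,2)$, then $W_pI(C)$ implies $W_qH(C)$.
\item[(b)] If $q>\min(p,2)$, then the ratio $c_{W_qH}/c_{W_pI}$ is unbounded, even among smooth positive densities on circles.
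\end{description}
In particular $W_pI(C)$ implies $W_pH(C)$ in general if and only if $p\le2$.
\end{thm}

\subsection{The case $q\le\min(p,2)$}
This part is a routine adaptation of the Hamilton-Jacobi proof in \cite{BGL,GLWW}.

\begin{proof}[Proof of Theorem \ref{range}(a)]
Since $W_q\le W_p$, the inequality $W_qI(C)$ holds. Suppose first that $q>1$. For $g\in\bL$ with $\mu(g)=0$ put
$$g_t(x)=\inf_y\Big\{g(y)+\frac{d^q(x,y)}{qt^{q-1}}\Big\}.$$
This function is Lipschitz in $(t,x)$ and satisfies $\partial_tg_t+|\nabla g_t|^{q'}/q'=0$ a.e.\ \cite[Chapter 22]{Vil}. Let
$$Z(t)=\int e^{tg_t/C}d\mu,\qquad\mu_t=\frac{e^{tg_t/C}}{Z(t)}\,\mu,\qquad J=\|\nabla g_t\|_{L^{q'}(\mu_t)}.$$
As $q'\ge2$, we have $I(\mu_t|\mu)\le t^2J^2/(4C^2)$, and so $W_q(\mu_t,\mu)\le tJ$. By Kantorovich duality, $\int g_t\,d\mu_t\le tJ^q/q$. For a.e.\ $t$, therefore,
$$\frac d{dt}\log Z(t)\le\frac tC\Big(\frac{J^q}q-\frac{J^{q'}}{q'}\Big)\le\frac tC\Big(\frac2q-1\Big),$$
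because the expression in $J$ is largest at $J=1$. For $q=1$ we take $g$ to be $1$-Lipschitz and $g_t=g$. Then $W_1(\mu_t,\mu)\le t$, and the same final bound holds.

Integrate in $t$, use the inequality $\frac tC\int g_t\,d\nu\le H(\nu|\mu)+\log Z(t)$, and take the supremum over $g$. This gives
$$\frac{t^{2-q}}{qC}\,W_q(\nu,\mu)^q\le H(\nu|\mu)+\frac{t^2}C\Big(\frac1q-\frac12\Big),\qquad\forall t>0.$$
The choice $t=W_q(\nu,\mu)$ yields $W_qH(C)$.
\end{proof}

\subsection{The case $q>\min(p,2)$}\label{sec-neg}
We need two known estimates. The first is the linearization argument of \cite{OV}. The second is the one-dimensional case of a bound of Peyre \cite{Pey} and Ledoux \cite{Led}.

\begin{lem}\label{tools}
\begin{description}
\item[(a)] If $q>1$ and $W_qH(C)$ holds, then $\Var_\mu(g)\le C\|\nabla g\|_{L^{q'}(\mu)}^2$ for all $g\in C_0^\infty(\XX)$.
\item[(b)] Let $\mu=\rho\,dx$ on a circle, with $\rho$ smooth and positive. If $f\mu\in\MM_1(\XX)$ and $\Phi$ is any primitive of $(f-1)\rho$, then
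$$W_p(f\mu,\mu)\le p\Big(\int|\Phi|^p\rho^{1-p}dx\Big)^{1/p}.$$
\end{description}
\end{lem}

\begin{proof}
(a) There is $K$ such that $g(x)-g(y)\le|\nabla g|(y)\,d(x,y)+Kd(x,y)^{\min(q,2)}$. Integrate this against an optimal coupling of $\nu=(1+\vep(g-\mu(g)))\mu$ and $\mu$. We get
$$\vep\Var_\mu(g)\le\|\nabla g\|_{L^{q'}(\mu)}W_q(\nu,\mu)+KW_q(\nu,\mu)^{\min(q,2)}.$$
Now use $W_q(\nu,\mu)^2\le C\vep^2\Var_\mu(g)+o(\vep^2)$ and let $\vep\to0$.

(b) The densities $\rho_t=(1-t+tf)\rho\ge(1-t)\rho$ solve the continuity equation with velocity $v_t=-\Phi/\rho_t$. The Benamou-Brenier bound gives $W_p\le\int_0^1\|v_t\|_{L^p(\rho_t)}dt$, and $\int_0^1(1-t)^{1/p-1}dt=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}(b)]
Choose $\tau$ with
$$1-\frac1{\min(p,2)}<\tau<1-\frac1q .$$
Let $0<\vep<1/4$, let $\eta>0$ be small enough in terms of $\vep$, and put $\delta=\eta^\tau$. Divide a circle of length $1+3\delta$ into consecutive arcs $M,J_1,N,J_2$ of lengths $1,\delta,\delta,\delta$. Choose a smooth positive probability density $\rho$ such that
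$$\rho=\vep\text{ on }M,\qquad\rho=\eta/\delta\text{ on }N,\qquad\mu(J_1)=\mu(J_2)\ge\tfrac14,$$
$$\int_{J_1\cup J_2}(\rho^{-1}+\rho^{1-p})\,dx\le5\delta .$$
For the last condition, it suffices to take $\rho\ge1$ on $J_1\cup J_2$ except very near the endpoints. Thus two heavy arcs are joined by a long channel $M$ and by a short one $N$. Below, $\lesssim$ hides constants depending only on $p$ and $q$.

\smallskip
\emph{Lower bound for $c_{W_qH}$.} Take a smooth $g$ equal to $0$ on $J_1$ and to $1$ on $J_2$, with $|g'|\le2$ on $M$ and $|g'|\le2/\delta$ on $N$. Then $\Var_\mu(g)\ge1/16$. Since $\tau q'<1$,
$$\int|g'|^{q'}d\mu\le2^{q'}\big(\vep+\eta^{1-\tau q'}\big)\lesssim\vep .$$
Lemma \ref{tools}(a) gives $c_{W_qH}\gtrsim\vep^{-2(1-1/q)}$. When $q=2$, the same function shows that $c_P\gtrsim1/\vep$.

\smallskip
\emph{Upper bound for $c_{W_pI}$.} Let $\nu=h^2\mu$ with $h\ge0$, and let $I=\EE(h)$. We claim that
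\begin{equation}\label{claim}
W_p(\nu,\mu)\lesssim\vep^{-(1-1/p)}\sqrt I .
\end{equation}
The diameter is at most $1$, so we may assume $I\le1$. For an arc $A$ with endpoints $x,y$, the Cauchy-Schwarz inequality gives
$$(h(x)-h(y))^2\le I\int_A\rho^{-1}dx,\qquad\int_A|h^2-1|\,d\mu\le2\Big(\int_A(h-1)^2d\mu\Big)^{1/2}.$$
Let $x_0$ be the endpoint shared by $M$ and $J_1$, let $x_1$ be the one shared by $J_1$ and $N$, and put $b=h(x_0)$. Then $\int_M(h-b)^2d\mu\le I$. Also $|b-1|\le\|h-b\|_2$, because $\|h\|_2=1$.

Suppose that $p\le2$. Off $N$ we have $(h-b)^2\lesssim I/\vep$, while $\int_N(h-h(x_1))^2d\mu\le\delta^2I$. So $\|h-b\|_2^2\lesssim I/\vep$, and consequently
$$\|h-1\|_2^2\lesssim I/\vep,\qquad\int_M(h-1)^2d\mu\lesssim I.$$
Let $\Phi$ be the primitive of $(h^2-1)\rho$ that vanishes at $x_0$. Then $|\Phi|\lesssim\sqrt I$ on $M$, and $|\Phi|\lesssim\sqrt{I/\vep}$ everywhere. Hence
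$$\int|\Phi|^p\rho^{1-p}dx\lesssim I^{p/2}\Big(\vep^{1-p}+\vep^{-p/2}\big(\delta+\delta^p\eta^{1-p}\big)\Big).$$
Since $\tau p>p-1$, the second term tends to $0$ with $\eta$. Lemma \ref{tools}(b) gives \eqref{claim}.

Suppose that $p>2$. Then $\tau>1/2$, so $\int_{M^c}\rho^{-1}dx\le5\delta+\delta^2/\eta\le1$. Thus $|h-b|\le\sqrt I$ off $M$, and $\|h-b\|_2^2\le2I$. It follows that $\|h-1\|_2\lesssim\sqrt I$ and, as $I\le1$, that $|h^2-1|\lesssim\sqrt I$ on $N$. This time let $\Phi$ vanish at $x_1$. Then $|\Phi|\lesssim\eta\sqrt I$ on $N$, and $|\Phi|\lesssim\sqrt I$ everywhere. Hence
$$\int|\Phi|^p\rho^{1-p}dx\lesssim I^{p/2}\big(\vep^{1-p}+\delta+\delta^p\eta\big),$$
and \eqref{claim} follows again.

\smallskip
We have shown that $c_{W_qH}/c_{W_pI}\gtrsim\vep^{(1-1/p)-2(1-1/q)}$. The exponent is negative when $q>p$, and also when $q>2$. It remains to let $\vep\to0$.
\end{proof}

\section{$W_2I$ by means of the spectral gap in $C_{Lip}$,\\ and bounded perturbations}

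The first result holds under (D1) and (D2). Its hypothesis is the Lipschitzian spectral gap, from which $W_1I(C)$ and $P(C)$ were derived in \cite{GLWY} and \cite[Theorem 3.1]{GLWW}. We repeat that short derivation in the present framework.

\begin{cor}\label{lip}
Assume that for every Lipschitz $g\in L^2(\mu)$ with $\mu(g)=0$, there is a Lipschitz function $G$ in the $L^2$-domain of $\LL$ such that
$$-\LL G=g,\qquad\|G\|_{Lip}\le C\|g\|_{Lip}.$$
Then $\mu$ satisfies $W_2I(2C)$. In the Riemannian setting it also satisfies $W_2H(2C)$.
\end{cor}

\begin{proof}
By truncation, (D2) and the bound $\Var_\mu(G)\le\sigma^2\|G\|_{Lip}^2$ extend to Lipschitz $G\in\dd(\EE)$. Let $g\in\bL$ with $\mu(g)=0$ and $\|g\|_{Lip}\le1$. For bounded $h\in\dd(\EE)$,
$$\int gh^2d\mu=2\int h\,\Gamma(G,h)\,d\mu\le2C\|h\|_2\sqrt{\EE(h)}.$$
This extends to all $h\in\dd(\EE)$ by truncation, so $W_1I(C)$ holds. In particular $\sigma<\infty$.

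Iterating the hypothesis, we write $g=(-\LL)^nG_n$ with $\mu(G_n)=0$ and $\|G_n\|_2\le\sigma C^n$. Let $\Pi$ be the spectral projection of $-\LL$ on $[0,\lambda]$, where $\lambda<1/C$. Then $\|\Pi g\|_2\le\sigma(\lambda C)^n\to0$. Since $\bL$ is dense in $L^2(\mu)$, $P(C)$ holds. Now apply Theorems \ref{main} and \ref{range}(a).
\end{proof}

\begin{remarks}
(a) Suppose that $\mu$ has a finite second moment and that
$$\|P_tg\|_{Lip}\le Me^{-\kappa t}\|g\|_{Lip}$$
for all Lipschitz $g$. This is the dual form of exponential contraction in $W_1$. Taking $G=\int_0^\infty P_tg\,dt$, we obtain $W_2I(2M/\kappa)$. On a manifold, $W_1$-contraction thus implies Talagrand's inequality $W_2H(2M/\kappa)$, whatever the dimension and the curvature.

(b) In Example \ref{line} the solution of the Poisson equation satisfies $G'=\Phi/\rho$, so the hypothesis of Corollary \ref{lip} holds with $C=1$. Since $c_{W_2I}>1$ for large $r$, the constant $2C$ cannot be replaced by $C$.
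\end{remarks}

Liu \cite{Liu17} proved that $W_2I$ is stable under bounded perturbations, with a constant depending on the second moment of $\mu$. The results of \S2 remove this dependence.

\begin{cor}
In the Riemannian setting, let $\tilde\mu=e^\psi\mu$ be a probability measure with $\sup\psi-\inf\psi\le\log\kappa$. If $\mu$ satisfies $W_2I(C)$, then $\tilde\mu$ satisfies $W_2I(3\kappa C)$.
\end{cor}

\begin{proof}
The measure $\mu$ satisfies $W_1I(C)$ and $P(C)$. Comparing the densities, $\tilde\mu$ satisfies $P(\kappa C)$ for its Dirichlet form $\tilde\EE$. Let $g\in\bL$ with $\tilde\mu(g)\le0$, and let $u$ be given by Lemma \ref{major} for $\tilde\mu$. Then $\tilde\mu(u)\le2\sqrt{\kappa C/3}$, and
$$|\tilde\mu(u)-\mu(u)|^2\le\tilde\mu\big((u-\mu(u))^2\big)\le\kappa C.$$
So $\mu(u)^2\le5\kappa C$. Now use $u^2\le2(u-\mu(u))^2+2\mu(u)^2$, and transfer \eqref{H} from $\mu$ to $\tilde\mu$ at the cost of a factor $\kappa$. For $k$ with $\tilde\mu(k)=0$ this gives
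$$2\int Q_1g\,k^2d\tilde\mu\le8\kappa C^2\tilde\EE(k)+14\kappa C\,\tilde\mu(k^2)\le22\kappa^2C^2\tilde\EE(k).$$
By \eqref{dual}, Proposition \ref{tight} applies to $\tilde\mu$ with $B=\frac{11}2\kappa^2C^2$ and $C_P=\kappa C$. Finally $\sqrt{13/2}<3$.
\end{proof}

\end{document}
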